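\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}

\begin{document}

\title{On non-rational Wahl degenerations of $\Z/2$-Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Dias--Rito--Urz\'ua classification of non-rational KSBA degenerations of $\Z/2$-Godeaux surfaces with one Wahl singularity. The list comes from following the divisor $K+C$, where $C$ is the Wahl chain, down to the minimal model. All the examples come from one explicit equation, with no computer calculations and no threefold flips. One existence claim of the original theorem has to be corrected: the surfaces with chain $[2,2,6,2,4]$ exist, but their smoothings have torsion $\Z/4$.
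\end{abstract}

\tableofcontents

\section{Introduction}

A Godeaux surface is a minimal complex surface of general type with $p_g=0$ and $K^2=1$. By Miyaoka \cite{Miy76} and Reid \cite{Rei78}, its torsion group is cyclic of order at most $5$. Reid described the moduli spaces for the orders $3,4,5$, and Dias and Rito \cite{DR} proved that for order $2$ the moduli space is irreducible of dimension $8$. Degenerations with a single Wahl singularity are the natural candidates for boundary divisors in the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) compactification of these spaces. Kazanova \cite{K14} treated the singularity $\frac14(1,1)$. For torsion $\Z/2$, Dias, Rito and Urz\'ua \cite[Theorem 2.1]{DRU} showed that a non-rational degeneration with one Wahl singularity falls into one of twelve cases, called A1--A5 and B1--B7, and stated that all of them exist, with the possible exception of A2 and A5.

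Theirs is the only proof we know. It deduces the list from the bounds of Rana and Urz\'ua \cite{RU19}, together with the theory of long diagrams and the classification of extremal surfaces in that paper. For existence it uses three special plane sextics given in an ancillary file, examples from \cite{KLP12} and \cite{RU19}, and the explicit minimal model program of \cite{HTU17}. The case A1 is found by Magma computations with the equations of Coughlan's family \cite{Cou}.

In this paper we prove the theorem without any of these tools. We obtain the whole list, and we realize A1, A3, A4 and B1--B6. The remaining existence claim cannot be proved, because it is false: \emph{a surface of type B7 is never a degeneration of $\Z/2$-Godeaux surfaces} (Proposition \ref{B7}). We do construct smoothable surfaces of type B7, and their smoothings have torsion $\Z/4$. As in \cite{DRU}, the existence of A2 and A5 is left open.

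For the list, we assign a non-negative integer cost to each blow-down from the minimal resolution to the minimal model. The costs add up to at most $2$. This count is a form of \cite[Lemmas 2.4 and 2.5]{RU19}, and we reprove it. What we add is that the degrees of $K+C$ on individual curves then determine the blow-downs, so that no bound on the length of the chain is needed in advance. The multiple fibres are found essentially as in \cite{K14} and \cite{DRU}.

For existence we keep the strategy of \cite{LP07,KLP12,DRU}: contract several chains on a blown-up Enriques surface, control obstructions on the K3 cover, and smooth all singularities but one. Our configurations I, II and IV are variants of those in \cite[\S 2.3]{DRU}. There are three simplifications. First, a single Enriques surface, in Horikawa's double quadric model, contains all the curves we need. Second, the partial smoothings are recognized from their paracanonical curve, which replaces the flips. This is close in spirit to the divisibility argument in \cite[Proposition 2.12]{K14}. Third, A1 appears on setting one coefficient of the equation equal to zero. As in \cite[\S 4.2]{DRU}, the singular point then comes from a node fixed by an involution, but here the node lies on a K3 surface.

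Section \ref{class} contains the statement, the proof of the list and the exclusion of B7. Section \ref{real} contains the examples.

\subsubsection*{Notation}

\begin{itemize}
\item Homology has integer coefficients. A $\Z/2$-Godeaux surface is a Godeaux surface with torsion group $\Z/2$, that is, with $H_1=\Z/2$.

\item A smooth rational curve of self-intersection $-b$ is a $(-b)$-curve, and $[b_1,\ldots,b_r]$ is a chain of $(-b_i)$-curves. Curves keep their names under birational maps. Numerical equivalence is written $\equiv$.

\item A $D_{n,m}$ is a minimal elliptic surface over $\P^1$ with $p_g=q=0$ and exactly two multiple fibres, $nF_n$ and $mF_m$.

\item Statements in \cite{DRU}, \cite{K14} and \cite{RU19} are numbered as in the arXiv versions.
\end{itemize}

\section{Classification of the degenerations}\label{class}

We recall some standard facts on the T-singularities $\frac1{dn^2}(1,dna-1)$, where $0<a<n$ are coprime. The number $n$ is the index, and Wahl singularities are those with $d=1$.

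The exceptional chains arise from $[4]$ if $d=1$, and from the chain $[3,2,\ldots,2,3]$ of length $d$ otherwise, by reversals and by the operation
$$[b_1,\ldots,b_r]\mapsto[2,b_1,\ldots,b_{r-1},b_r+1]$$
\cite[Proposition 3.11]{KSB88}. Label the curves of the initial chain by $t_i=1$, and label each new curve by the sum of the two previous end labels. Then the discrepancies are $-1+t_i/n\in(-1,0)$, and $t_1+t_r=n$ \cite[Lemma 3.4]{Stev}. For a Wahl chain $\sum(b_i-2)=r+1$, and its contraction raises $K^2$ by $r$.

The first homology of the link is $\Z/dn^2$, generated by a meridian of either end curve. It surjects onto $H_1(M)=\Z/n$, where $M$ is the Milnor fibre of a $\Q$-Gorenstein smoothing \cite[\S 5]{LW86}. Milnor fibres of Du Val points are simply connected. If $Z$ is a $\Q$-Gorenstein smoothing of a surface $W$ with such singularities, then $W$ is obtained from $Z$ by collapsing each Milnor fibre $M_p$ to a point. So there is an exact sequence
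\begin{equation}\label{H1}
\textstyle\bigoplus_p H_1(M_p)\longrightarrow H_1(Z)\longrightarrow H_1(W)\longrightarrow 0.
\end{equation}
Resolving the singularities does not change $H_1(W)$.

\subsection{The list}

Given a chain $C=C_1+\cdots+C_r$, a curve has \emph{type} $\langle i,j,\ldots\rangle$ if its intersection number with each $C_k$ is the number of times that $k$ occurs among $i,j,\ldots$

\begin{theorem}\label{main}
Let $W$ be a $\Q$-Gorenstein degeneration of $\Z/2$-Godeaux surfaces. Assume that $K_W$ is ample, that the only singular point of $W$ is a Wahl singularity, and that the minimal resolution $X$ is not rational. Let $C=C_1+\cdots+C_r$ be the exceptional chain. Then $X$ is obtained from its minimal model $S$ by $r-1$ blow-ups and, up to reversing $C$, it is one of the following.
$$
\begin{array}{c|c|l|l}
 & S & C & \text{types of the $(-1)$-curves of $X$}\\ \hline
\mathrm{A1} & D_{2,3} & [4] & \\
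\mathrm{A2} & D_{2,6} & [4] & \\
\mathrm{A3} & D_{2,4} & [4] & \\
\mathrm{A4} & D_{2,4} & [2,5] & \langle2,2\rangle\\
\mathrm{A5} & D_{2,4} & [2,5,3] & \langle1,2\rangle\\ \hline
\mathrm{B1} & \text{Enriques} & [2,5] & \langle2,2,2\rangle\\
\mathrm{B2} & \text{Enriques} & [2,5,3] & \langle2,2\rangle,\ \langle2,3\rangle\\
\mathrm{B3} & \text{Enriques} & [2,2,6] & \langle3,3\rangle,\ \langle3,3\rangle\\
\mathrm{B4} & \text{Enriques} & [2,6,2,3] & \langle1,2\rangle,\ \langle2,4\rangle\\
\mathrm{B5} & \text{Enriques} & [2,3,5,3] & \langle1,3\rangle,\ \langle3,4\rangle\\
\mathrm{B6} & \text{Enriques} & [2,2,3,5,4] & \langle1,4\rangle,\ \langle5,5\rangle\\
\mathrm{B7} & \text{Enriques} & [2,2,6,2,4] & \langle1,3\rangle,\ \langle5,5\rangle
\end{array}
$$
The $(-1)$-curves are disjoint. In case {\rm A5}, both blow-ups lie over the node of a fibre of type $I_1$ and multiplicity $4$, and $C_3$ is a $(-3)$-curve and a $4$-section on $S$.

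The cases {\rm A1, A3, A4} and {\rm B1--B6} occur. The case {\rm B7} does not: there are degenerations of Godeaux surfaces of type {\rm B7} with $K_W$ ample, but the torsion group of the smooth fibre is always $\Z/4$.
\end{theorem}

Until the end of the proof of Proposition \ref{chains} we do not use the smoothing. We assume only that $W$ has one singular point, of Wahl type, that $K_W$ is ample with $K_W^2=1$, and that $X$ is non-rational with $p_g=q=0$. Then $\kappa(X)\geq0$. So on $X$ and on its blow-downs, every $K$-negative curve is a $(-1)$-curve, and distinct $(-1)$-curves are disjoint.

Let $\pi\colon X\to S$ be the map to the minimal model, let $D=\pi_*C$, and let
$$L=K_X+\textstyle\sum(1-t_i/n)C_i$$
be the pull-back of $K_W$. The divisor $L-\pi^*K_S$ is effective and non-zero, so
$$1=L^2\geq L\cdot\pi^*K_S\geq K_S^2.$$
If $K_S^2=1$, the Hodge index theorem gives $L\equiv\pi^*K_S$, which is absurd. Hence $K_S^2=0$, and $\pi$ consists of $r-1$ blow-downs because $K_X^2=1-r$. If $\kappa(S)=0$, then $S$ is an Enriques surface and $K_S\cdot D=0$. If $\kappa(S)=1$, then $L\cdot\pi^*K_S>0$ by the index theorem, and so $K_S\cdot D>0$.

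On any surface between $X$ and $S$, we write $C$ for the push-forward of the chain, and we call $(K+C)\cdot\Gamma$ the \emph{weight} of a curve $\Gamma$. For $r\geq2$, the weights on $X$ are as follows. The ends $C_1,C_r$ have weight $-1$ and the other $C_i$ have weight $0$, by adjunction. Every other curve $\Gamma$ has weight at least $L\cdot\Gamma>0$.

The \emph{cost} of blowing down a $(-1)$-curve $E$ is its weight $c$ at that moment. We say that this blow-down \emph{hits} a curve $\Gamma$ exactly $E\cdot\Gamma$ times. The new $K+C$ pulls back to $K+C+cE$. Therefore each hit adds $c$ to the weight of $\Gamma$, and $K\cdot(K+C)$ drops by $c$.

\begin{lemma}\label{cost}
In any factorization of $\pi$ into blow-downs, the costs are non-negative and their sum is $2-K_S\cdot D$.
\end{lemma}

\begin{proof}
The sum is as stated because $K_X\cdot(K_X+C)=(1-r)+(r+1)=2$.

Consider the first blow-down of negative cost, if there is one. No weight has decreased before it, so it contracts a component of $C$ of weight $-1$. By adjunction this component meets the rest of $C$ exactly once, so it goes to a smooth point $p$ of the new image of $C$. The preimage in $X$ of a small disc around $p$ in that image is a normal crossing tree $T$, formed by one disc and the exceptional curves over $p$. One of the latter is a $(-1)$-curve $E$ of $X$. Its weight is positive, so $E\cdot C\geq2$. Hence two different connected components of $T-E$ contain parts of $C$. One of them does not contain the disc, and the curves of $C$ in it are disjoint from all the other curves of $C$. But $C$ is connected.
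\end{proof}

Thus weights never decrease, and we have the following rule.
\begin{itemize}
\item[$(*)$] A curve contracted at cost $0$ is a component of $C$. If it has been hit by blow-downs of positive cost, then it is $C_1$ or $C_r$, and they have hit it only once in total.
\end{itemize}

\begin{proposition}\label{chains}
If $\kappa(S)=0$, then $X$ is as in one of {\rm B1--B7}. If $\kappa(S)=1$, then either $C=[4]$ and $K_S\cdot D=2$, or $K_S\cdot D=1$ and the chain and the $(-1)$-curve are as in {\rm A4} or {\rm A5}.
\end{proposition}

\begin{proof}
If $r=1$, then $X=S$ and $K_S\cdot D=2$. Let $r\geq2$, and orient the chain so that $b_1=\cdots=b_s=2$ and $b_{s+1}\geq3$, with $s\geq1$. Then $b_r\geq3$.

\medskip
\noindent\textbf{Case 1: no $(-1)$-curve of $X$ meets $C_1$.}
The first contracted curve $E$ has cost $E\cdot C-1\geq1$. If $r=2$, Lemma \ref{cost} gives $E\cdot C_2=3-K_S\cdot D$, and we are in B1 or A4.

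Let $r\geq3$, and let $E'$ be the second contracted curve. On $X$ it is either a $(-1)$-curve or a $(-2)$-curve meeting $E$, and in neither case is it an end of $C$. So its cost is positive. It follows that the first two costs are $1$, all later costs are $0$, and $K_S\equiv0$. If $E'$ is a $(-2)$-curve on $X$, then it has weight $0$ there, so it belongs to $C$.

Suppose that a third curve is contracted. It belongs to $C$, so it must have been hit. By $(*)$ it is an end and a $(-2)$-curve on $X$, so it is $C_1$. Since $C_1\cdot E=0$, it meets $E'$ on $X$. Then $E'$ is not a $(-1)$-curve of $X$, and so $E'=C_2$. A fourth contracted curve would be some $C_i$ with $i\geq3$ which meets $C_1$ after the first two blow-downs, since otherwise it could have been contracted third. So it is hit by the blow-down of $C_2$. By $(*)$ it is $C_r$ and it misses $E$. Then $C_r$ meets $C_2$ on $X$, which is impossible because four blow-downs require $r\geq5$.

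Three possibilities remain.
\begin{itemize}
\item $r=3$ and $K_X\equiv2E+C_2$. This gives $K_X\cdot C_1=1$, which is false.
\item $r=4$ and $K_X\equiv3E+2C_2+C_1$. This gives $b_3=4+3E\cdot C_3$. But $b_1=b_2=2$, so $C$ is $[2,2,2,7]$ or $[2,2,5,4]$, a contradiction.
\item $r=3$ and $K_X\equiv E+E'$, where $E,E'$ are $(-1)$-curves with $E\cdot C=E'\cdot C=2$. The chain is $[2,5,3]$ or $[2,2,6]$, and the equations $(E+E')\cdot C_i=b_i-2$ give B2 and B3.
\end{itemize}

\noindent\textbf{Case 2: a $(-1)$-curve $E$ of $X$ meets $C_1$.}
As $\kappa(X)\geq0$, we have $E\cdot C_1=1$, and $E$ meets no other $(-2)$-curve. Contract $E,C_1,\ldots,C_s$ in this order, and call the result $X'$. If $E$ costs $c\geq1$, then $C_1$ costs $c-1$. Hence $c=1$, and $C_1,\ldots,C_s$ cost $0$. So $E$ has type $\langle1,j\rangle$ with $j>s$. Since $0<L\cdot E=1-(t_1+t_j)/n$, we have $j\neq r$. Thus $r\geq s+2$, and the recursion for Wahl chains shows that $b_r=s+2$ and that $[b_{s+1},\ldots,b_{r-1},2]$ is a Wahl chain.

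The relative canonical divisor of $X\to X'$ is $(s+1)E+sC_1+\cdots+C_s$. With Kronecker's $\delta$, this gives
\begin{equation}\label{deg}
K_{X'}\cdot C_i=b_i-2-\delta_{i,s+1}-(s+1)\delta_{i,j}\qquad(i>s).
\end{equation}
In particular $K_{X'}\cdot C_r=s$. If $X'=S$, then $r=s+2$ and $s\leq K_S\cdot D=1$. So $C=[2,5,3]$ and $j=2$, as in A5.

Otherwise let $E'$ be a $(-1)$-curve of $X'$. By \eqref{deg}, the only component of $C$ which can be $K_{X'}$-negative is $C_j$, and it has weight $1$. So all $(-1)$-curves of $X'$ have positive weight. Hence $E'$ costs $1$, and $K_S\equiv0$. The next contracted curve would have cost $0$, so it would have been hit by the blow-down of $E'$. By $(*)$ it would be $C_r$, hit once, but then its self-intersection is $-s-1\neq-1$. Therefore $K_{X'}\equiv E'$, $r=s+3$, and
$$C=[2,\ldots,2,3,5,s+2]\quad\text{or}\quad C=[2,\ldots,2,6,2,s+2].$$

If $E'=C_j$, then $C_j\cdot C_r=s$ forces $s=1$ and $j=3$, and \eqref{deg} gives $b_3=3$, which is false. So $E'$ is not in $C$, and $K_{X'}\cdot C_j=E'\cdot C_j\geq0$. By \eqref{deg}, $C_j$ is the $(-5)$-curve or the $(-6)$-curve displayed above, and
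$$E'\cdot C_j=2-s,\qquad E'\cdot C_r=s,\qquad E'\cdot C=2.$$
Thus $s=1$ or $2$. The point of $X'$ which is blown up is a double point of $C-C_r$, and $E'\cdot(C-C_r)\leq1$. So $E'$ avoids that point and is a $(-1)$-curve on $X$. These are the cases B4--B7.
\end{proof}

\begin{proof}[Proof of the list in Theorem \ref{main}]
We have $K_W^2=\chi(\O_W)=1$. By \eqref{H1}, the group $H_1(S)$ has order $h\leq2$, and $h=2$ if the index is odd. In particular $p_g=q=0$, and Proposition \ref{chains} applies. It remains to identify $S$ when $\kappa(S)=1$.

Let $F$ be a fibre of the elliptic fibration $S\to\P^1$. Let $m_1,\ldots,m_k$ be the multiplicities of the multiple fibres, and let $m$ be their least common multiple. Then $H_1(S)$ is the quotient of $\bigoplus\Z/m_i$ by $(1,\ldots,1)$ \cite[Chapter II, Theorem 2.3]{FM}. The canonical bundle formula reads
$$K_S\equiv\frac{\lambda}{m}F,\qquad \lambda=m\Big(k-1-\sum\frac1{m_i}\Big)\in\Z_{>0}.$$
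Since $m$ divides $F\cdot D$, the integer $\lambda$ divides $K_S\cdot D\in\{1,2\}$. If $k\geq3$, then $m\leq2\lambda\leq4$. So a single prime divides all the $m_i$, and $h\geq4$. Hence $k=2$, $h=\gcd(m_1,m_2)$, and $(m_1-1)(m_2-1)=h\lambda+1$. The solutions are $(2,3)$ and $(2,4)$ with $\lambda=1$, and $(2,6)$ with $\lambda=2$. For $C=[4]$ this gives A1--A3.

The chains $[2,5]$ and $[2,5,3]$ have odd index and $K_S\cdot D=1$. So $h=2$, $\lambda=1$, and $S$ is a $D_{2,4}$. For $[2,5,3]$, the image of $C_2$ is a rational curve with one double point and $K_S\cdot C_2=0$, so it is the support of a fibre. The $(-3)$-curve $C_3$ meets it once, and $F\cdot C_3=4K_S\cdot C_3=4$. So this fibre has multiplicity $4$. It is of type $I_1$, since a multiple fibre is not cuspidal.
\end{proof}

\subsection{The case B7}

\begin{proposition}\label{B7}
If a Godeaux surface $Z$ is a $\Q$-Gorenstein smoothing of a surface $W$ of type {\rm B7}, then $H_1(Z)=\Z/4$.
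\end{proposition}

\begin{proof}
Let $E$ and $E'$ be the $(-1)$-curves of types $\langle1,3\rangle$ and $\langle5,5\rangle$. The divisors
$$C_3+2C_2+3C_1+4E\qquad\text{and}\qquad C_5+2E'$$
are disjoint and have square $0$, so they are numerically proportional by the index theorem. Both meet $C_4$ once, so they are numerically equivalent. Hence $C_1+C_3+C_5$ has even intersection with every class in $H_2(X)$.

Consider the exact sequence of the pair $(X,X\setminus C)$,
$$H_2(X)\longrightarrow\Z^5\longrightarrow H_1(X\setminus C)\longrightarrow H_1(X)=\Z/2\longrightarrow0.$$
The first map is intersection with the $C_i$, and the second sends the standard basis to the meridians. The image $N$ of the second map is a finite cyclic group, generated by the meridian of $C_1$. By the previous paragraph, $(a_i)\mapsto a_1+a_3+a_5$ induces a surjection $N\to\Z/2$.

Now $Z$ is obtained by gluing the Milnor fibre to the complement of a neighbourhood of $C$. On first homology, the map from the link to the Milnor fibre is the surjection $\Z/100\to\Z/10$. By Mayer--Vietoris, $H_1(Z)=H_1(X\setminus C)/10N$. The order of this group is $2\,|N/10N|$, a multiple of $4$. Since $H_1(Z)$ is cyclic of order at most $5$ \cite{Miy76,Rei78}, it is $\Z/4$.
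\end{proof}

\begin{remark}
This corrects the fundamental group stated in \cite[\S 3.1 (B)]{RU19} and in the paragraph on B3 and B7 of \cite[\S 2.3]{DRU}. That paragraph obtains both cases from one unobstructed surface with singularities of indices $4$ and $10$, to which the argument with coprime indices does not apply. So its example of type B3 also smooths to surfaces with torsion $\Z/4$. We realize B3 with torsion $\Z/2$ by a different configuration.
\end{remark}

\section{Construction of the degenerations}\label{real}

\subsection{An Enriques double quadric}\label{quadric}

For $\beta\in\{0,1\}$ and general $\tau\in\C$, consider the double cover of $\P^1\times\P^1$, branched in bidegree $(4,4)$, given by
$$w^2=g^2+\tau x^3y^3,\qquad g=1+x^2+y^2+\beta x^2y^2.$$
As a form of bidegree $(4,4)$, the monomial $x^3y^3$ vanishes to order $3$ on $x=0$ and $y=0$, and to order $1$ on $x=\infty$ and $y=\infty$. By Bertini's theorem, the cover can be singular only over the points where $g=0$ meets these four lines. Writing the equation as $(w-g)(w+g)=\tau x^3y^3$, we find four singularities of type $A_2$, over $(0,\pm i)$ and $(\pm i,0)$. For $\beta=1$ there are no others. For $\beta=0$ there is one more, a node over $(\infty,\infty)$, with local equation $w^2=(u^2+v^2+u^2v^2)^2+\tau uv$.

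Let $Y$ be the minimal resolution of the four $A_2$ points. It is a K3 surface, with one node if $\beta=0$. The involution $\sigma(x,y,w)=(-x,-y,-w)$ changes the sign of the $2$-form $dx\wedge dy/w$, and it has no fixed point other than that node. Put $S_\beta=Y/\sigma$. Then $S_1$ is an Enriques surface (compare \cite[V.23]{BHPV}). The surface $S_0$ has $p_g=q=0$, $2K\sim0$ and a single singular point $o$, of type $\frac14(1,1)$. It is rational by Castelnuovo's criterion.

The preimage of $x=0$ in $Y$ is a hexagon, formed by the two curves $w=\pm g$ and four exceptional curves. The involution exchanges opposite sides. We name the sides
$$P_0^+,\ P_1^+,\ P_2^+,\ P_0^-,\ P_1^-,\ P_2^-$$
in cyclic order, where $P_0^\pm$ is $w=\pm g$. In the same way there is a hexagon $Q_i^\pm$ over $y=0$. For $\beta=1$, the preimage of $x=\infty$ consists of two curves $G^\pm$, given by $w=\pm g$, which meet transversally at two points. So $S_\beta$ contains two triangles of $(-2)$-curves
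$$P=P_0+P_1+P_2,\qquad Q=Q_0+Q_1+Q_2,$$
which avoid $o$, and $S_1$ also contains a rational curve $G$ with one node and $G^2=0$. The only intersections between $P$, $Q$ and $G$ are $P_0\cdot Q_0=Q_0\cdot G=1$.

\subsection{Four configurations}

We write $\Gamma(e_1,\ldots,e_k)\Gamma'$ for the blow-ups which replace a node with branches $\Gamma,\Gamma'$ by an exceptional chain $[e_1,\ldots,e_k]$ running from $\Gamma$ to $\Gamma'$. We use only $(1)$, $(2,1)$, $(2,2,1)$ and $(3,1,2)$. Each of them blows up the branch $\Gamma$ once, and they blow up the branch $\Gamma'$ respectively $1,2,3,2$ times. Each contains one $(-1)$-curve $E$, whose coefficient $m_E$ in the relative canonical divisor is respectively $1,2,3,4$.

Table \ref{tab} defines four blow-ups of $S_1$ at nodes of a curve $R$. Here $R=P+Q$ in I and II, and $R=P+Q_0+G$ in III and IV. We also perform the blow-ups I on $S_0$, and call this configuration $\mathrm{I}_0$. In each case, the preimage of $R$ consists of the curves $E$ and the disjoint T-chains listed on the right of the table.

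Let $L$ be the canonical class plus $\sum(1-t_i/n)C_i$, summed over all the chains. Each $E$ meets the chains at two points, and if the corresponding values of $t_i/n$ are $\alpha,\alpha'$, then $L\cdot E=1-\alpha-\alpha'$.

\begin{table}[htbp]
\centering\small
$\begin{array}{c|lcl||ll}
 & \text{blow-ups} & m_E & L\cdot E & \text{chains} & (t_i)/n\\ \hline
\mathrm{I} & P_0(2,1)P_1\ \dagger & 2 & 2/21 & [\bullet,P_0,Q_0,Q_1,Q_2]=[2,5,3,2,3] & (4,1,1,2,3)/7\\
 & P_2(2,1)P_0 & 2 & 4/21 & [\bullet,P_2,P_1]=[2,3,4] & (2,1,1)/3\\
 & Q_0(1)Q_2 & 1 & 9/21 & & \\ \hline
\mathrm{II} & P_1(2,1)P_2\ \dagger & 2 & 1/24 & [\bullet,P_1,P_0,\bullet]=[2,3,5,3] & (5,2,1,3)/8\\
 & P_2(2,1)P_0 & 2 & 5/24 & [\bullet,P_2]=[2,5] & (2,1)/3\\
 & P_0(3,1,2)Q_0\ \dagger & 4 & 1/40 & [\bullet,Q_0,Q_1]=[2,5,3] & (3,1,2)/5\\
 & Q_0(1)Q_2 & 1 & 3/10 & [Q_2]=[4] & (1)/2\\
 & Q_1(1)Q_2\ \dagger & 1 & 1/10 & & \\ \hline
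\mathrm{III} & P_1(2,2,1)P_2\ \dagger & 3 & 1/44 & [\bullet,\bullet,P_1,P_0,Q_0]=[2,2,3,5,4] & (8,5,2,1,3)/11\\
 & P_2(2,2,1)P_0 & 3 & 7/44 & [\bullet,\bullet,P_2]=[2,2,6] & (3,2,1)/4\\
 & G(2,1)Q_0\ \dagger & 2 & 2/33 & [\bullet,G]=[2,5] & (2,1)/3\\
 & G(1)G & 1 & 1/3 & & \\ \hline
\mathrm{IV} & P_0(2,2,1)P_1 & 3 & 1/20 & [\bullet,\bullet,P_0,Q_0,G]=[2,2,6,2,4] & (7,4,1,2,3)/10\\
 & P_2(2,2,1)P_0 & 3 & 3/20 & [\bullet,\bullet,P_2,P_1]=[2,2,3,5] & (3,2,1,1)/4\\
 & G(1)G & 1 & 2/5 & &
\end{array}$
\caption{A bullet is an exceptional curve. A dagger means that $E$ joins ends of two chains with coprime indices.}\label{tab}
\end{table}

Since $K_{S_\beta}\equiv0$, the class $L$ is represented by $\sum m_EE$ plus a positive combination of all the curves in the chains. The table shows that $L\cdot E>0$ and that $L^2=\sum m_E\,L\cdot E=1$. So $L$ is nef, and it vanishes only on the chains and on the curves disjoint from $R$. On $S_1$, the latter form ADE configurations of $(-2)$-curves, by the index theorem. In $\mathrm{I}_0$ there are none, because the divisor $xy=0$ is ample and $Y\to\P^1\times\P^1$ is finite away from it.

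We contract the chains and these ADE configurations. By the criteria of Artin and Nakai, the result is a projective surface $V$ with $K_V$ ample, $K_V^2=1$ and $p_g=q=0$.

\begin{lemma}\label{obs}
$H^2(V,T_V)=0$.
\end{lemma}

\begin{proof}
By Serre duality it suffices to show that any section $\xi$ of $\Omega^1\otimes\omega$ over the smooth locus of $V$ is zero. In orbifold coordinates $u,v$ at the image of a chain,
$$\xi=\Big(f_1\frac{du}u+f_2\frac{dv}v\Big)\otimes\frac{du\wedge dv}{uv},$$
where $f_1,f_2$ are invariant functions vanishing at the origin. On the minimal resolution, which is toric, the $f_i$ cancel the simple pole of the second factor along each exceptional curve. So $\xi$ has at most logarithmic poles along $R$.

Pull $\xi$ back to $Y$ and divide by the $2$-form. This gives a $1$-form $\theta$ with $\sigma^*\theta=-\theta$. A holomorphic $1$-form on the smooth locus of a quotient singularity extends holomorphically to a resolution \cite[Lemma 1.11]{Stee}, and we apply this to the Du Val points and the node. Thus $\theta$ is a form on a smooth K3 surface, with at most logarithmic poles along the preimage of $R$.

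Let $\pm p_i,\pm q_i,\pm c$ be its residues along $P_i^\pm,Q_i^\pm,G^\pm$, with $c=0$ if $\beta=0$. By the residue sequence,
$$\textstyle\sum p_i(P_i^+-P_i^-)+\sum q_i(Q_i^+-Q_i^-)+c\,(G^+-G^-)\equiv0.$$
Intersecting with $P_1^+$, $P_2^+$ and $P_0^+$ gives
$$2p_1=p_0+p_2,\qquad 2p_2=p_1-p_0,\qquad 2p_0=p_1-p_2+q_0.$$
So $p_1=-p_2=p_0/3$ and $q_0=4p_0/3$. In the same way $q_1=-q_2=q_0/3$ and $p_0+c=4q_0/3$, whence $c=7q_0/12$. But $c=0$ if $\beta=0$, and intersecting with $G^+$ gives $c=q_0/4$ if $\beta=1$. So all residues vanish. Then $\theta$ is a holomorphic $1$-form on a K3 surface, and $\theta=0$.
\end{proof}

When $H^2(V,T_V)=0$, any choice of deformations of the singular points of $V$ is induced by a deformation of $V$ (\cite[Proposition 6.4]{W81}; see also \cite[\S 2]{LP07}). Choose one singular point $\frac1{dn^2}(1,dna-1)$, and deform it as
$$\big(z_1z_2=z_3^{dn}+\varepsilon z_3^n+\delta\big)\subset\tfrac1n(1,-1,a).$$
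At all other singular points take $\Q$-Gorenstein smoothings with parameter $\varepsilon$. For small $\varepsilon\neq0$ and $\delta=0$ we get a surface $W$ with $K_W$ ample, whose only singularity is $\frac1{n^2}(1,na-1)$. We say that $W$ is obtained by \emph{keeping} the chosen point. A Wahl chain is unchanged by this, while $[2,5,3,2,3]$ becomes $[2,6,2,3]$ and $[2,3,4]$ becomes $[2,5]$. Varying $\delta$ gives a $\Q$-Gorenstein smoothing $Z$ of $W$. It is also a smoothing of $V$, and it is a Godeaux surface.

\begin{lemma}\label{tors}
In {\rm I, II, III} and $\mathrm{I}_0$ we have $H_1(Z)=\Z/2$. In $\mathrm{I}_0$ this group is the image of $H_1(M_o)$.
\end{lemma}

\begin{proof}
We argue as in \cite{LP07}. A curve marked with a dagger, punctured at its two points on the chains, identifies two end meridians up to sign in $H_1(Z)$. These generate the images of groups $H_1(M_p)$ of coprime orders, so both images vanish. Every chain meets such a curve. For $\beta=1$, the sequence \eqref{H1} now gives $H_1(Z)=H_1(S_1)=\Z/2$.

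For $\beta=0$ it shows that $H_1(Z)$ is a quotient of $H_1(M_o)=\Z/2$. The map $Y\to S_0$ induces a connected \'etale double cover of the smooth locus of $V$. This cover is trivial on the links of the chains, because the chains have simply connected neighbourhoods. On the link of $o$ it is given by $\Z/4\to\Z/2=H_1(M_o)$. So it extends over all the Milnor fibres, and $H_1(Z)\neq0$.
\end{proof}

\subsection{Identification of the cases}

We now finish the proof of Theorem \ref{main}. As before, $X$ is the minimal resolution of $W$. We take $\beta=1$ in all cases except A1. Then $H_1(W)$ surjects onto $H_1(V)=\Z/2$, so $X$ is neither rational nor a $D_{2,3}$.

\medskip
\noindent\textbf{(B3)--(B7)} Each of these cases is determined by its chain, by Proposition \ref{chains}. We get B4 from I, B5 from II, and B3 and B6 from III. By Lemma \ref{tors}, these are degenerations of $\Z/2$-Godeaux surfaces. We get B7 from IV, with torsion $\Z/4$ by Proposition \ref{B7}.

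\medskip
\noindent\textbf{(A4)} Keep $[2,5]$ in III. The deformation from $V$ to $W$ is trivial near this point, so we can resolve the point in the family. The $(-1)$-curve over the node of $G$ meets no other contracted curve, so it deforms to a $(-1)$-curve on $X$. It meets the $(-5)$-curve twice. This excludes B1, and we are in A4.

\medskip
\noindent\textbf{(A3), (B1) and (B2)} The \'etale double cover of $V$ extends to the one-parameter family from $V$ to $W$. Let $\eta$ be the corresponding line bundle of order $2$. On every fibre,
$$h^0(K+\eta)=h^2(\eta)\geq\chi(\eta)=1,$$
and on $V$ we have $h^2(\eta)=h^2(S_1,K_{S_1})=1$. By semicontinuity and base change, $|K_W+\eta|$ has a unique member $\Theta_W$, the \emph{paracanonical curve}, and it specializes to
$$\Theta_V=\textstyle\sum m_EE.$$

If the minimal model of $X$ is a $D_{2,2k}$ with $k=2$ or $3$, then its canonical class is numerically $(k-1)F_{2k}$. Since $p_g=0$ and $\eta$ is the only non-trivial torsion class, this divisor belongs to $|K+\eta|$. Pull it back to $X$, add the relative canonical divisor, and push forward to $W$. We find:
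\begin{itemize}
\item in A2, $\Theta_W=2F_6$;
\item in A5, $\Theta_W$ is five times the image of the $(-1)$-curve;
\item in A4, $\Theta_W$ contains the image of the $(-1)$-curve, which has $K_W$-degree $1/3$.
\end{itemize}

In II, the divisor $\Theta_V$ has a component of multiplicity $1$, and hence so does $\Theta_W$. This excludes A2 and A5. So keeping $[4]$ gives A3, and keeping $[2,5,3]$ gives B2.

In I, keep $[2,3,4]$, so that $W$ has chain $[2,5]$. After a finite base change, each component of $\Theta_W$ specializes to an effective divisor of the same canonical degree supported on $\Theta_V$. Its degree is therefore a non-negative integer combination of $2/21$, $4/21$ and $9/21$. The number $1/3=7/21$ is not of this form. This excludes A4, and we are in B1.

\medskip
\noindent\textbf{(A1)} Keep the point $o$ in $\mathrm{I}_0$. By Lemma \ref{tors} and \eqref{H1}, $W$ is a degeneration of $\Z/2$-Godeaux surfaces, with chain $[4]$ and $H_1(X)=0$. If $X$ were rational, then $K_X^2=0$ and Riemann--Roch would make $-K_X$ effective. This is impossible, since $-K_X$ has intersection $-1$ with the pull-back of the ample class $K_W$. So $X$ is in the list, and the only case there with $H_1(X)=0$ is A1. \qed

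\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Cou} S. Coughlan, \emph{Extending hyperelliptic K3 surfaces, and Godeaux surfaces with torsion $\Z/2$}, arXiv:0909.5548.

\bibitem{DR} E. Dias and C. Rito, \emph{$\Z/2$-Godeaux surfaces}, arXiv:2009.12645.

\bibitem{DRU} E. Dias, C. Rito and G. Urz\'ua, \emph{On degenerations of $\Z/2$-Godeaux surfaces}, Rev. Mat. Iberoam. \textbf{38} (2022), 1399--1423; arXiv:2002.08836.

\bibitem{FM} R. Friedman and J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{HTU17} P. Hacking, J. Tevelev and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem{K14} A. Kazanova, \emph{Degenerations of Godeaux surfaces and exceptional vector bundles}, arXiv:1402.0254.

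\bibitem{KLP12} J. Keum, Y. Lee and H. Park, \emph{Construction of surfaces of general type from elliptic surfaces via $\Q$-Gorenstein smoothing}, Math. Z. \textbf{272} (2012), 1243--1257.

\bibitem{KSB88} J. Koll\'ar and N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{LP07} Y. Lee and J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007), 483--505.

\bibitem{LW86} E. Looijenga and J. Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology \textbf{25} (1986), 261--291.

\bibitem{Miy76} Y. Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. \textbf{34} (1976), 99--111.

\bibitem{RU19} J. Rana and G. Urz\'ua, \emph{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. \textbf{345} (2019), 814--844; arXiv:1708.02278.

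\bibitem{Rei78} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem{Stee} J. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{Stev} J. Stevens, \emph{On the versal deformation of cyclic quotient singularities}, in: Singularity theory and its applications I, Lecture Notes in Math. 1462, Springer, 1991, 302--319.

\bibitem{W81} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

\end{thebibliography}

\end{document}
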